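\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\WD}{\mathrm{WD}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\lalg}{\mathrm{lalg}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
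\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\oP}{\overline{P}}
\newcommand{\oQ}{\overline{Q}}
\newcommand{\oL}{\overline{L}}
\newcommand{\tS}{\widetilde{\Sigma}}

\begin{document}

\title{Parabolic simple $\sL$-invariants via flatness over weight space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\rho_L$ be a regular non-critical de Rham representation of the Galois group of a $p$-adic field, with absolutely indecomposable Weil--Deligne representation. Yiqin He proved that, when $\rho_L$ occurs in patched completed cohomology, its parabolic simple $\sL$-invariants in the senses of Fontaine--Mazur and of Breuil coincide. We give a shorter proof. It does not use the smoothness of the eigenvariety or any paraboline deformation theory. In their place we use the flatness of the sheaf of eigenforms over weight space, together with a Colmez--Greenberg--Stevens relation that holds in the local ring of any reduced family.
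\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and notation}

Let $L$ be a finite extension of $\Qp$, let $E$ be a large enough finite extension of $\Qp$, and let $\rho_L:\Gal_L\to\GL_n(E)$ be de Rham with distinct Hodge--Tate weights $\bh=(h_{1,\sigma}>\dots>h_{n,\sigma})_{\sigma:L\hookrightarrow E}$. The weights and the Weil--Deligne representation $\WD(\rho_L)$ define a locally algebraic representation of $G=\GL_n(L)$, which does not see the Hodge filtration. One hopes to find the filtration in the larger locally analytic representation that $p$-adic automorphic forms attach to $\rho_L$. Breuil \cite{Br10} found the $\sL$-invariant of a modular form in this way. Ding \cite{Ding} did the same for the simple $\sL$-invariants of semistable representations with maximal monodromy, and He \cite{He} extended Ding's theorem to representations that need not be trianguline. This paper gives a shorter proof of He's theorem.

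Throughout, $n=kr$ with $k\geq2$, and we make two assumptions.
\begin{itemize}
\item[(a)] The $F$-semisimplification of $\WD(\rho_L)$ is absolutely indecomposable, of length $k$. Thus $\WD(\rho_L)=\br_1\oplus\dots\oplus\br_k$ as a representation of the Weil group $W_L$, where $\br_j=\br\otimes|\cdot|^{k-j}$ and $\br$ is absolutely irreducible of dimension $r$. The monodromy operator $N_\rho$ maps $\br_{j+1}$ isomorphically onto $\br_j$.
\item[(b)] (Non-criticality.) Let $D=D_{\rm rig}(\rho_L)$, and let $\Fil_iD$ be the saturated $(\varphi,\Gamma)$-submodule attached to $\br_1\oplus\dots\oplus\br_i$. Then $\Fil_iD$ has weights $h_1,\dots,h_{ir}$ for every $i$.
\end{itemize}
These are the hypotheses of \cite{He}, less the vanishing of certain $\Ext^2$-groups, which we do not use.

\subsection{Fontaine--Mazur invariants}
Put $D_i=\gr_iD$, and let $e_i\in\Ext^1(D_{i+1},D_i)$ be the class of $\Fil_{i+1}D/\Fil_{i-1}D$. Identify $H^1$ of the trivial $(\varphi,\Gamma)$-module with the space $\Hom(L^\times,E)$ of continuous additive characters.

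\begin{dfn}[\cite{He}]
For $1\leq i\leq k-1$, put
\[\sL_i=\{\psi\in\Hom(L^\times,E):\ e_i\cup\psi=0\text{ in }\Ext^2(D_{i+1},D_i)\},\qquad \sL(\rho_L)=\prod_i\sL_i.\]
\end{dfn}

\subsection{Breuil's invariants}
Let $\St$ be the locally algebraic representation attached to $\rho_L$, and let $\St^\an\supset\St$ be the corresponding locally analytic Steinberg representation. For $1\leq i\leq k-1$ there is an irreducible locally algebraic representation $v_i$ with $\Ext^1_G(v_i,\St^\an)\cong\Hom(L^\times,E)$ \cite{HeExt}. The extension $\tS_i(\psi)$ attached to $\psi$ is the pushout of an extension $\Sigma_i(\psi)$ of $v_i$ by a small subrepresentation $\Sigma_i$ of $\St^\an$. Amalgamating these over all $i$ and over bases of the $\sL_i$ gives representations $\Sigma(\sL(\rho_L))\subset\tS(\sL(\rho_L))$. Section \ref{sec:Breuil} recalls the definitions.

\subsection{Local-global compatibility}
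We work in the global setting of \cite[\S4.1]{He}, under the Taylor--Wiles hypotheses. Let $\Pi_\infty$ be the patched Banach representation of $G$ constructed in \cite{CEG}, with its action of the patched deformation ring $R_\infty$. Let $y$ be a point of $(\mathrm{Spf}\,R_\infty)^{\rm rig}$ with local Galois representation $\rho_L$, and put $V_1=\Pi_\infty[\fm_y]^\an$. Assume that $y$ is the image of a point of the patched Bernstein eigenvariety $\cE_\lambda$ (Section \ref{sec:eigen}).

\begin{thm}[{\cite[Theorem 1.3 and \S4.4]{He}}]\label{main}
The space $\Hom_G(\St,V_1)$ is nonzero, and the following hold.
\begin{itemize}
\item[(1)] The restriction maps
\[\Hom_G\big(\tS(\sL(\rho_L)),V_1\big)\longrightarrow\Hom_G\big(\Sigma(\sL(\rho_L)),V_1\big)\longrightarrow\Hom_G(\St,V_1)\]
are bijective. Every nonzero map $\Sigma(\sL(\rho_L))\to V_1$ is injective.
\item[(2)] Let $1\leq i\leq k-1$ and $0\neq\psi\in\Hom(L^\times,E)$. An injection $\St\hookrightarrow V_1$ extends to an injection $\Sigma_i(\psi)\hookrightarrow V_1$ if and only if $\psi\in\sL_i$.
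\end{itemize}
In particular, $\Pi_\infty[\fm_y]$ determines $\sL(\rho_L)$.
\end{thm}

The assertion about $\tS(\sL(\rho_L))$ is a small addition to He's statement; for $r=1$ it is in \cite{Ding}.

The proofs in \cite{Ding,He} show that the eigenvariety is smooth at the point $x$ above $y$, and that each $\psi\in\sL_i$ comes from a tangent vector. In \cite{He} this requires interpolating the whole filtration near $x$, proving a Colmez--Greenberg--Stevens formula and its converse, and computing the tangent space of a paraboline deformation functor. We do none of this. Let $A$ be the completed local ring of the eigenvariety at $x$, let $\Lambda$ be that of weight space, and let $\sJ$ be the generalized eigenspace of $x$ in the Jacquet module. The sheaf of eigenforms is flat over weight space, so $\sJ$ is an injective $\Lambda$-module. The proof has three steps.
\begin{itemize}
\item[(i)] The invariant $\sL_i$ is determined by two rank one subquotients of $\bigwedge^{ir}D$, and both deform over $A$. This gives a relation $u_i\in\fm_A\fm_\Lambda$, where $u_i\in A$ measures the failure of the $i$-th ratio of Hecke characters to move in the direction $\sL_i$ (Proposition \ref{CGS}). The usual first-order formula says only that $u_i\in\fm_A^2$.
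\item[(ii)] As $\sJ$ is injective, an eigenvector $\phi$ can be moved in any direction of weight space, to a vector $\phi'$ with $\fm_\Lambda\phi'\subset E\phi$. By (i), $u_i\phi'=0$. So $\phi'$ is a deformation of the required kind, whether or not it lies over a tangent vector of $A$.
\item[(iii)] As $\sJ$ is divisible, the map from the Verma module to the dual Verma module with coefficients in $\sJ$ is surjective. Hence Emerton's adjunction gives a map on the whole parabolic induction (Proposition \ref{adj}), of which $\tS_i(\psi)$ is by definition a subquotient. This replaces the separate adjunction formula for $\St^\an$ in \cite{Ding,He}, and also the search for $\Sigma_i(\psi)$ inside Emerton's subrepresentation of the induction.
\end{itemize}
The socle computation needed for injectivity, for which \cite{He} uses a global construction, is done here by a short Lie algebra argument (Lemma \ref{socle}).

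\subsection{Further comments and earlier work}
We cite the following results, stating each where it is used:
\begin{itemize}
\item the general theory of $(\varphi,\Gamma)$-modules \cite{Ber,Liu,KPX};
\item the Orlik--Strauch functors \cite{OS,Br16} and the adjunction theorems of Emerton and Breuil \cite{EmI,EmII,Br15};
\item the basic properties of Bernstein eigenvarieties \cite{BD};
\item the construction of the representations that appear in the statement \cite{HeExt}.
\end{itemize}
The proof in \cite{He} starts from the same foundations.

Computing $\sL$-invariants by differentiating in a family is due to Greenberg--Stevens \cite{GS} and Colmez \cite{Col}. From Ding \cite{Ding} and He \cite{He} we keep three ideas: inducing an infinitesimal deformation, checking that a map is balanced by excluding companion points, and deducing ``only if'' from ``if''. Gehrmann--Rosso \cite{GR} give another approach for $r=1$ and trivial weight, based on Koszul resolutions, and Barrera Salazar--Graham--Williams \cite{BGW} extend it. Both papers go through \'etaleness of the weight map.

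Interpolating rank one periods in exterior powers goes back to Kisin \cite{Kis} and Bella\"iche--Chenevier \cite{BC}; see also \cite{KPX}. Adjunctions for an undeformed induction are proved by a cohomological argument in \cite{BCh,Ding,He}. For $\GL_2(\Qp)$, Emerton applied his adjunction to a whole family around a non-critical point \cite[\S4.5]{EmInt}. Deforming the highest weight to make the Shapovalov form nondegenerate is Jantzen's device (see \cite[Chapter 5]{Hum}), and deformed Verma modules are combined with the Jacquet functor in \cite{HHS}.

\subsection{General notation}
We enlarge $E$ whenever convenient; this does not affect Theorem \ref{main}. The letter $\sigma$ runs over the embeddings $L\hookrightarrow E$. For a tuple of integers $b=(b_\sigma)$ put $z^b=\prod_\sigma\sigma(z)^{b_\sigma}$. Inequalities between tuples are meant for each $\sigma$. Class field theory sends uniformizers to geometric Frobenius elements. The cyclotomic character is $\chi=|\cdot|\,z^{(1,\dots,1)}$, and it has weight $1$. We write $\cR$ for the Robba ring of $L$, with a subscript for the coefficients when needed, and $\val$ for the valuation of $L$.

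Let $P=MN$ be the upper block triangular subgroup of $G$ with $M=\GL_r(L)^k$. Let $\oP$ be its opposite, $\delta_P$ its modulus character, and $\det_M:M\to(L^\times)^k$ the blockwise determinant. Gothic letters $\fg,\fp,\fn,\overline\fn$ denote $\Qp$-Lie algebras tensored with $E$, and ``analytic'' and ``algebraic'' are meant over $\Qp$. For an $M$-dominant integral weight $\mu$, let $W_\mu$ be the algebraic representation of $M$ with highest weight $\mu$. Let $L(\mu)$ be the simple $\fg$-module with highest weight $\mu$, and $\oL(-\mu)$ its graded dual. Put $\bh^\mu=(\mu_{j,\sigma}-j+1)_{j,\sigma}$, and define the dominant weight $\lambda$ by $\bh^\lambda=\bh$. The symbols $\Ind$ and $\Ind^\infty$ denote unnormalized locally analytic and smooth induction from $\oP$ to $G$. Maps of topological representations are continuous.

\section{Parabolic Fontaine--Mazur simple $\sL$-invariants}

We express $\sL_i$ through a single class $q_i\in H^1(\Gal_L,E(1))$, locate this class in $\bigwedge^{ir}D$, and then deform it. In this section $1\leq i\leq k-1$ is fixed.

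\subsection{Preliminaries}
Berger's equivalence between de Rham $(\varphi,\Gamma)$-modules and filtered Deligne--Fontaine modules \cite{Ber} has the following consequences.
\begin{itemize}
\item[(D1)] $\WD$ is an exact faithful tensor functor. Whether $D'$ is de Rham depends only on $D'[1/t]$, and so does $\WD(D')$. Saturated submodules of $D'$ correspond bijectively to Weil--Deligne subrepresentations of $\WD(D')$.
\item[(D2)] The de Rham modules of rank one are the $\cR(\omega z^b)$ with $\omega$ smooth. Such a module has Weil--Deligne representation $\omega$ and weights $b$. It has a nonzero map to $\cR(\omega z^c)$ if and only if $b\geq c$.
\item[(D3)] Suppose that, for each $\sigma$, every weight of $D'$ is at least every weight of $D''$. Then each morphism $\WD(D')\to\WD(D'')$ comes from a morphism $D'\to D''$.
\end{itemize}
The cohomology of $(\varphi,\Gamma)$-modules extends Galois cohomology and satisfies Tate duality \cite{Liu}. Over an affinoid algebra it is computed by a perfect complex $R\Gamma$, whose formation commutes with derived base change \cite[\S4.4]{KPX}.

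\begin{dfn}
Let $\ba=(a_{j,\sigma})_{1\leq j\leq n,\,\sigma}$ be integers, and let $\kappa=(\kappa_1,\dots,\kappa_k)$ be continuous characters of $L^\times$. A $(\varphi,\Gamma)$-module $D'$ has \emph{type} $(\ba,\kappa)$ if it has a filtration of length $k$ by saturated submodules such that each $(\gr_jD')(\kappa_j^{-1})$ is de Rham, with Weil--Deligne representation $\br_j$ and weights $a_{(j-1)r+1},\dots,a_{jr}$.
\end{dfn}

Thus $D$ has type $(\bh,1)$. Put $\omega_i=\det(\br_1\oplus\dots\oplus\br_i)$ and $\theta_i=\kappa_i/\kappa_{i+1}$. If $D'$ has type $(\ba,\kappa)$, then (D2) gives
\begin{equation}\label{det}
\det\Fil_iD'\cong\cR(\eta(\ba,\kappa)),\qquad \eta(\ba,\kappa):=\omega_i\,z^{a_1+\dots+a_{ir}}(\kappa_1\cdots\kappa_i)^r.
\end{equation}
Suppose moreover that $\ba=\bh$. We have $\br_i=\br_{i+1}\otimes|\cdot|$ and $h_{ir}\geq h_{ir+1}+1$. So (D3) gives a nonzero map
\[\iota:\gr_iD'\longrightarrow(\gr_{i+1}D')(\chi\theta_i),\]
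which is unique up to a scalar by (D1) and Schur's lemma. Write $F=\Fil_iD'$ and $Q(D')=\bigwedge^{ir}D'/\det F$. There are inclusions
\[\det F\otimes\Hom_\cR(\gr_iD',\gr_{i+1}D')\subset\det F\otimes\Hom_\cR(F,D'/F)=\textstyle\bigwedge^{ir-1}F\otimes D'/F\subset Q(D').\]
Hence $\iota$ may be viewed as a nonzero map
\begin{equation}\label{second}
\iota:\cR\big(\eta(\bh,\kappa)\chi^{-1}\theta_i^{-1}\big)\longrightarrow Q(D').
\end{equation}

\subsection{The period $q_i$}
Take $D'=D$. Let $q_i\in H^1(\cR(\chi))=H^1(\Gal_L,E(1))$ be the image of $e_i$ under
\begin{equation}\label{trace}
\Hom_\cR(D_{i+1},D_i)\longrightarrow\cR(\chi),\qquad f\longmapsto\tr(\iota\circ f).
\end{equation}
By Kummer theory, $q_i$ lies in the $p$-adic completion of $L^\times$ tensored with $E$. Up to sign, its cup product with $\psi\in\Hom(L^\times,E)$ is $\psi(q_i)$.

\begin{lem}\label{period}
We have $\sL_i=\{\psi:\psi(q_i)=0\}$ and $\val(q_i)\neq0$.
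\end{lem}
\begin{proof}
The Tate dual of $\Ext^2(D_{i+1},D_i)$ is $\Hom(D_i,D_{i+1}(\chi))=E\iota$. So \eqref{trace} is an isomorphism on $H^2$, which proves the first claim.

View $e_i$ as an extension of $\cR$ by $\Hom_\cR(D_{i+1},D_i)$, namely the preimage of $\cR\cdot\mathrm{id}$ in the module $\Hom_\cR(D_{i+1},\Fil_{i+1}D/\Fil_{i-1}D)$. This extension is de Rham, and its monodromy operator sends a lift of $\mathrm{id}$ to $N_\rho:\br_{i+1}\to\br_i$. The monodromy of its pushout $q_i$ is therefore given by the trace of $\WD(\iota)\circ N_\rho$. By Schur's lemma this composite is a nonzero scalar, so $q_i$ is not crystalline. The kernel of $\val$ is spanned by Kummer classes of units, which are crystalline. Hence $\val(q_i)\neq0$.
\end{proof}

Consequently $\Hom(L^\times,E)=E\,\val\oplus\sL_i$, and $\sL_i$ has a unique basis $(\psi_{i,\sigma})_\sigma$ with $\psi_{i,\sigma}=\sigma\circ\log$ on $\cO_L^\times$.

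\begin{lem}\label{wedge}
Put $\eta_0=\eta(\bh,1)$, and consider the exact sequence
\[0\longrightarrow\cR(\eta_0)\longrightarrow\textstyle\bigwedge^{ir}D\longrightarrow Q(D)\longrightarrow0.\]
\begin{itemize}
\item[(1)] For every $b$, each map $\cR(\omega_iz^b)\to\bigwedge^{ir}D$ factors through $\cR(\eta_0)$.
\item[(2)] The space $\Hom(\cR(\eta_0\chi^{-1}),Q(D))$ is spanned by $\iota$.
\item[(3)] The pullback of the sequence along $\iota$ has class $\pm q_i$ in $H^1(\cR(\chi))$.
\end{itemize}
\end{lem}
\begin{proof}
A power of a Frobenius element acts on $\br$ by a scalar. So all Frobenius eigenvalues on $\br_j$ have the same valuation, which in suitable units is $j$ plus a constant. The representation $\WD(\bigwedge^{ir}D)$ is the direct sum of the spaces $\bigotimes_j\bigwedge^{m_j}\br_j$ with $\sum m_j=ir$, and on such a summand the valuation is $\sum jm_j$ plus a constant. The least value occurs only for $(m_j)=(r,\dots,r,0,\dots,0)$, and this summand is $\omega_i=\WD(\cR(\eta_0))$. The next value occurs only for $(r,\dots,r,r-1,1,0,\dots,0)$, and this summand is
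\[\omega_i\otimes\Hom(\br_i,\br_{i+1})=\omega_i|\cdot|^{-1}\otimes\mathrm{End}(\br).\]
Thus $\Hom_{W_L}(\omega_i,\WD(Q(D)))=0$, and $\Hom_{W_L}(\omega_i|\cdot|^{-1},\WD(Q(D)))$ is a line by Schur's lemma. Now (1) and (2) follow from (D1).

For (3), put $F=\Fil_iD$ and choose an $\cR$-linear splitting $D=F\oplus D/F$. Then $\varphi$ and the elements of $\Gamma$ act by their block diagonal parts followed by unipotent maps $1+c$. The elements $c\in\Hom_\cR(D/F,F)$ form a cocycle representing the extension $D$. If $x_1,\dots,x_{ir}$ is a basis of $F$, then $f\in\Hom_\cR(F,D/F)$ corresponds to the vector $\sum_jx_1\wedge\dots\wedge f(x_j)\wedge\dots\wedge x_{ir}$. Applying $1+c$ adds $\tr(cf)\,x_1\wedge\dots\wedge x_{ir}$ to this vector. So the pullback is represented, up to sign, by the cocycle $\tr(c\iota)$. This depends only on the image of $c$ in $\Hom_\cR(D_{i+1},D_i)$, which represents $e_i$.
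\end{proof}

\subsection{The Colmez--Greenberg--Stevens relation}
A set of points of a rigid space \emph{accumulates} at $x$ if it is Zariski-dense in each member of some basis of affinoid neighbourhoods of $x$. For a complex $K$, we write $K_z$ for its derived fibre at a point $z$.

\begin{lem}\label{perfect}
Let $K$ be a perfect complex on a reduced affinoid $X$, and let $x\in X$. Suppose that $H^j(K_x)=0$ for $j<0$, and that the points $z$ with $H^0(K_z)\neq0$ accumulate at $x$. Then $H^0(K_x)\neq0$. If $H^0(K_x)$ is a line then, after shrinking $X$ around $x$, some element of $H^0(K)$ specializes to a basis of $H^0(K_z)$ for every $z$.
\end{lem}
\begin{proof}
Near $x$, represent $K$ by a bounded complex of finite free modules whose differentials vanish at $x$. Then $K^j=0$ for $j<0$, and the rank of $K^0$ is $\dim H^0(K_x)$. This rank is nonzero because $H^0(K_z)\subset K^0_z$. If it is $1$, then the differential $K^0\to K^1$ vanishes at every $z$ with $H^0(K_z)\neq0$. As $X$ is reduced, it vanishes near $x$. Take a basis of $K^0$.
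\end{proof}

\begin{pro}\label{CGS}
Let $X$ be a reduced rigid space, $\cD$ a $(\varphi,\Gamma)$-module over $\cR_X$, and $\kappa_1,\dots,\kappa_k:L^\times\to\cO(X)^\times$ continuous characters. Let $x\in X(E)$ satisfy $\cD_x\cong D$ and $\kappa_x=1$. Suppose that, for some $\ba$, the points $z$ at which $\cD_z$ has type $(\ba,\kappa_z)$ accumulate at $x$.
\begin{itemize}
\item[(1)] We have $a_1+\dots+a_{ir}\geq h_1+\dots+h_{ir}$.
\item[(2)] Suppose that $\ba=\bh$. Put $A=\widehat\cO_{X,x}$, and define $u_i,w_{i,\sigma}\in\fm_A$ by
\begin{equation}\label{coord}
\log\theta_i=u_i\,\val+\sum_\sigma w_{i,\sigma}\,\psi_{i,\sigma}.
\end{equation}
Then $u_i\in\sum_\sigma\fm_A\,w_{i,\sigma}$.
\end{itemize}
\end{pro}
\begin{proof}
We may assume that $X$ is affinoid. Let $Z$ be the set of points $z$ at which $\cD_z$ has type $(\ba,\kappa_z)$. Put $\eta=\eta(\ba,\kappa)$ and $K=R\Gamma\big((\bigwedge^{ir}\cD)(\eta^{-1})\big)$. By \eqref{det}, $H^0(K_z)\neq0$ for $z\in Z$. So Lemma \ref{perfect} gives a nonzero map $\cR(\eta_x)\to\bigwedge^{ir}D$. Now (1) follows from Lemma \ref{wedge}(1) and (D2).

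Suppose that $\ba=\bh$, so that $x\in Z$. By Lemma \ref{wedge}(1), $H^0(K_x)$ is a line. After shrinking $X$, we get a map $s:\cR_X(\eta)\to\bigwedge^{ir}\cD$ such that $s_z$ spans $H^0(K_z)$ for all $z$. For $z\in Z$, this forces $s_z$ to be an isomorphism onto $\det\Fil_i\cD_z$. Hence the perfect complex
\[K'=R\Gamma\big(\mathrm{Cone}(s)(\eta^{-1}\chi\theta_i)\big)\]
has fibre $R\Gamma\big(Q(\cD_z)(\eta_z^{-1}\chi\theta_{i,z})\big)$ at each $z\in Z$. By \eqref{second}, $H^0(K'_z)\neq0$ at these points. By Lemma \ref{wedge}(2), $H^0(K'_x)=E\iota$. Applying Lemma \ref{perfect} again, we may lift $\iota$ to $H^0(K')$. By Lemma \ref{wedge}(3), the boundary of this lift is a class in $H^1(\cR_X(\chi\theta_i))$ that specializes to $\pm q_i$ at $x$.

Let $\fa\subset A$ be the ideal generated by $u_i$ and the $w_{i,\sigma}$. Fix $m\geq1$ and put $B=A/(\fm_A\fa+\fm_A^m)$. Over $B$ we have $\theta_i=1+\ell$, where $\ell=\log\theta_i$ is additive with values in $\fa B$; we regard it as a character of $\Gal_L$. By base change, $q_i$ lifts to a cocycle $c:\Gal_L\to B(\chi\theta_i)$. Let $\bar c$ be its reduction modulo $\fm_A$. Since $\fm_A$ kills the values of $\ell$, the cocycle relation reads
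\[c(gg')-c(g)-\chi(g)c(g')=\ell(g)\chi(g)\bar c(g').\]
So $\ell\cup q_i$ vanishes in $B\otimes_EH^2(\Gal_L,E(1))=B$. By Lemma \ref{period}, this cup product is $\pm u_i\val(q_i)$, and $\val(q_i)\neq0$. Hence $u_i\in\fm_A\fa+\fm_A^m$ for all $m$, and so $u_i\in\fm_A\fa$. Thus $(1-a)u_i\in\sum_\sigma\fm_Aw_{i,\sigma}$ for some $a\in\fm_A$, which proves (2).
\end{proof}

\section{Parabolic Breuil simple $\sL$-invariants}\label{sec:Breuil}

We recall the representations constructed in \cite{HeExt}, and prove the three facts about them that we need.

\subsection{Generalized Steinberg representations}
Let $\pi$ be the cuspidal representation of $\GL_r(L)$ with Langlands parameter $\br$. It includes the unramified twist denoted by $\alpha$ in \cite{He}. Put
\[\pi_\beta=\delta_P^{-1/2}\otimes\boxtimes_{j=1}^k\big(\pi\otimes|\det|^{k-j+\frac{1-n}{2}}\big),\qquad U=\pi_\beta\otimes W_\lambda,\qquad I=\Ind U.\]
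By \cite[\S2]{Zel}, the subrepresentation $I^\lalg=L(\lambda)\otimes\Ind^\infty\pi_\beta$ is multiplicity free. Its constituents $v_J$ are indexed by the subsets $J$ of $\{1,\dots,k-1\}$, and its unique irreducible quotient is $\St=v_\emptyset$. Write $v_i=v_{\{i\}}$.

Let $I_i\subset I$ be the subrepresentation attached in \cite{HeExt} to the parabolic subgroup that merges the blocks $i$ and $i+1$. Its locally algebraic part $I_i^\lalg$ has the constituents $v_J$ with $i\in J$, and it has $v_i$ as a quotient. By definition $\St^\an=I/\sum_iI_i$. The locally algebraic vectors of $\St^\an$ form $\St$.

We use the functors $\cF^G_{\oQ}(-,-)$ of \cite{OS}, in the form given in \cite[\S2]{Br16}. They are exact in both arguments and contravariant in the first. The representation $I$ is the value of $\cF^G_{\oP}$ on $\pi_\beta$ and the parabolic Verma module $\mathrm U(\fg)\otimes_{\mathrm U(\overline\fp)}W_\lambda^\vee$. So $I$ is filtered by representations $\cF^G_{\oP}(\oL(-\mu),\pi_\beta)$, among which $\mu=\lambda$ occurs once. Let $Q\supset P$ be the largest parabolic subgroup for whose Levi factor $M_Q$ the weight $\mu$ is dominant. For a smooth representation $\pi'$ of $M$ of finite length, we have
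\begin{equation}\label{PQ}
\cF^G_{\oP}(\oL(-\mu),\pi')=\cF^G_{\oQ}\big(\oL(-\mu),(\Ind_{\oP\cap M_Q}^{M_Q}\pi')^\infty\big),
\end{equation}
and $\cF^G_{\oQ}(\oL(-\mu),\tau)$ is irreducible when $\tau$ is. In particular $I$ has finite length, and $\St$ occurs in it once.

\begin{lem}\label{constituents}
Each irreducible constituent of $I$ is a quotient of $\cF^G_{\oP}(\oL(-\mu),\pi')$ for some $M$-dominant weight $\mu$ and some unramified twist $\pi'$ of $\pi_\beta$.
\end{lem}
\begin{proof}
The constituent is $\cF^G_{\oQ}(\oL(-\mu),\tau)$, where $\tau$ is an irreducible subquotient of the smooth induction of $\pi_\beta$ to $M_Q$. Such a $\tau$ is a quotient of the normalized induction of some reordering of its cuspidal support. Every reordering is an unramified twist of $\pi_\beta$. Now apply \eqref{PQ}.
\end{proof}

\subsection{Extensions}\label{sec:ext}
Fix $i$ and $\psi\in\Hom(L^\times,E)$. Let $U_\psi=U\otimes E[\epsilon]$, where $\epsilon^2=0$ and $(g_1,\dots,g_k)\in M$ acts on $E[\epsilon]$ by $1+\epsilon\sum_{j\leq i}\psi(\det g_j)$. Then $\Ind U_\psi$ is an extension of $I$ by $I$. Let $X_\psi\subset\Ind U_\psi$ be the preimage of $I_i^\lalg$. By the main theorem of \cite{HeExt} and its proof, the pushout of $X_\psi$ along $I\to\St^\an$ is the pullback along $I_i^\lalg\to v_i$ of an extension
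\[0\longrightarrow\St^\an\longrightarrow\tS_i(\psi)\longrightarrow v_i\longrightarrow0,\]
and $\psi\mapsto[\tS_i(\psi)]$ is an isomorphism $\Hom(L^\times,E)\to\Ext^1_G(v_i,\St^\an)$. Other normalizations multiply $\psi$ by a nonzero constant, which does not change the representation. Since $\St$ occurs once in $X_\psi$, we have
\begin{equation}\label{subquotient}
\tS_i(\psi)=X_\psi/Y_\psi,\qquad\text{where $\St$ is not a constituent of }Y_\psi.
\end{equation}

\begin{lem}\label{smoothext}
The representation $\tS_i(\val)$ contains a nonsplit extension of $v_i$ by $\St$ of the form $L(\lambda)\otimes\tau$, with $\tau$ smooth.
\end{lem}
\begin{proof}
As $\val$ is smooth, $\Ind U_\val$ contains the self-extension $L(\lambda)\otimes\Ind^\infty(\pi_\beta\otimes E[\epsilon])$ of $I^\lalg$. Intersect it with $X_\val$ and take the image in $\tS_i(\val)$. This image has the form $L(\lambda)\otimes\tau$, maps onto $v_i$, and meets $\St^\an$ in $\St$. It is nonsplit because $\tS_i(\val)$ is.
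\end{proof}

Next we recall the smaller representations. Let $Q\supset P$ have Levi factor $\GL_{ir}(L)\times\GL_{n-ir}(L)$, and let $\tau_i$ be the irreducible quotient of the smooth induction of $\pi_\beta$ to this Levi factor. Let $s_{ir,\sigma}$ be the simple reflection indexed by $(ir,\sigma)$. Let $K_{i,\sigma}$ be the highest weight module of length two with quotient $\oL(-\lambda)$ and submodule $\oL(-s_{ir,\sigma}\cdot\lambda)$. The natural map $\cF^G_{\oQ}(K_{i,\sigma},\tau_i)\to\St^\an$ has kernel $v_i$. Its image $\Sigma_{i,\sigma}$ is an extension of
\[C_{i,\sigma}=\cF^G_{\oQ}\big(\oL(-s_{ir,\sigma}\cdot\lambda),\tau_i\big)\]
by $\St$. The $C_{i,\sigma}$ are irreducible and pairwise non-isomorphic. Put $\Sigma_i=\sum_\sigma\Sigma_{i,\sigma}$ and $\Sigma=\sum_i\Sigma_i$.

By \cite{HeExt}, $\Ext^1_G(v_i,\Sigma_i)\to\Ext^1_G(v_i,\St^\an)$ is bijective. This defines $\Sigma_i(\psi)\subset\tS_i(\psi)$. Finally, $\tS(\sL(\rho_L))$ is the amalgam over $\St^\an$ of all the $\tS_i(\psi_{i,\sigma})$, and $\Sigma(\sL(\rho_L))$ is the sum of the $\Sigma_i(\psi_{i,\sigma})$ inside it. The latter is an extension of $\bigoplus_iv_i\otimes\sL_i$ by $\Sigma$.

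\begin{lem}\label{socle}
The socle of $\Sigma(\sL(\rho_L))$ is $\St$. So is the socle of $\Sigma_i(\psi)$ for $\psi\neq0$.
\end{lem}
\begin{proof}
A subrepresentation isomorphic to $v_i$ would split $\tS_i(\psi')$ for some $\psi'\neq0$, which is impossible. It remains to show that $\Sigma_{i,\sigma}$ does not split. A splitting would give a map $\varrho:\cF^G_{\oQ}(K_{i,\sigma},\tau_i)\to\St$ that is nonzero on the locally algebraic part $L(\lambda)\otimes(\Ind_{\oQ}^G\tau_i)^\infty$.

Let $N_Q$ be the unipotent radical of $Q$, and let $K^*$ be the graded dual of $K_{i,\sigma}$. The locally polynomial functions in $\cF^G_{\oQ}(K_{i,\sigma},\tau_i)$ with support in the open cell $\oQ N_Q$ form the space $K^*\otimes C_c^\infty(N_Q,\tau_i)$, on which $\fg$ acts through the first factor (see \cite[\S\S3--4]{Br15}). The $\fg$-module $K^*$ is a nonsplit extension of $L(s_{ir,\sigma}\cdot\lambda)$ by $L(\lambda)$, so it has no nonzero map to $L(\lambda)$. As a $\fg$-module, $\St$ is a direct sum of copies of $L(\lambda)$. Hence $\varrho$ kills $K^*\otimes C_c^\infty(N_Q,\tau_i)$. But the subspace $L(\lambda)\otimes C_c^\infty(N_Q,\tau_i)$ generates the locally algebraic part under $G$, a contradiction.
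\end{proof}

\section{Local-global compatibility}

After recalling the results on Jacquet modules that we use, we show that $y$ has no companion points. We then prove the adjunction formula and the main theorem.

Put $V_m=\Pi_\infty[\fm_y^m]^\an$ and $V=\bigcup_mV_m$. Each $V_m$ is the space of locally analytic vectors of an admissible Banach representation, so it is very strongly admissible. By a map to $V$ or to $J_P(V)$ we mean a map to some $V_m$ or $J_P(V_m)$.

\subsection{Jacquet modules and patched Bernstein eigenvarieties}\label{sec:eigen}
Let $U'$ be an admissible locally analytic representation of $M$ that is the tensor product of a smooth representation of finite length and a finite-dimensional representation. Restriction to $N$ identifies the functions in $\Ind U'$ supported in $\oP N$ with $C_c^\an(N,U')$. In particular $\Ind U'$ contains $C_c^\infty(N,U')$.
\begin{itemize}
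\item[(J1)] $\Hom_M(U'\otimes\delta_P,J_P(V))=\Hom_P(C_c^\infty(N,U'),V)$. The functor $J_P$ is left exact, and $J_P(L(\lambda)\otimes\tau)=W_\lambda\otimes\tau_N$ for $\tau$ smooth admissible \cite[Theorem 3.5.6, Proposition 4.3.6]{EmI}.
\item[(J2)] Call a $P$-map $C_c^\infty(N,U')\to V$ \emph{balanced} if the induced map on $\mathrm U(\fg)\otimes_{\mathrm U(\fp)}C_c^\infty(N,U')$ kills the kernel of the natural map from this space to $\Ind U'$. A balanced map extends to a $G$-map on the closed subrepresentation of $\Ind U'$ generated by $C_c^\infty(N,U')$ (\cite[Theorem 0.13]{EmII}; see also \cite[\S5]{EmSum}).
\item[(J3)] Let $\pi'$ be smooth of finite length. If there is a nonzero map $\cF^G_{\oP}(\oL(-\mu),\pi')\to V$, then there is a nonzero map $\pi'\otimes W_\mu\otimes\delta_P\to J_P(V)$. This follows from \cite[Th\'eor\`eme 4.3]{Br15}, since $\oL(-\mu)$ embeds in the dual parabolic Verma module.
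\end{itemize}

Let $\cT$ and $\cW$ be the rigid spaces of continuous characters of $(L^\times)^k$ and $(\cO_L^\times)^k$. Let $\kappa=(\kappa_1,\dots,\kappa_k)$ be the universal character on $\cT$. For a module $F$ over $\cO(\cT)$, put $U_\mu(F)=\pi_\beta\otimes W_\mu\otimes F$, where $M$ acts on $F$ through $\kappa\circ\det_M$. Write $U(F)=U_\lambda(F)$.

Let $\Omega$ be the Bernstein component of $\pi_\beta$. For each $M$-dominant integral weight $\mu$, Breuil and Ding construct a patched eigenvariety, with a coherent sheaf, inside $(\mathrm{Spf}\,R_\infty)^{\rm rig}\times\Omega^{\rm rig}\times\cW$. A uniformizer identifies $\cT$ with $\mathbf G_m^k\times\cW$. Twisting $\pi_\beta\otimes\delta_P$ by unramified characters then defines a finite \'etale cover $\cT\to\Omega^{\rm rig}\times\cW$. We denote the pullbacks of the eigenvariety and of its sheaf by $\cE_\mu\subset(\mathrm{Spf}\,R_\infty)^{\rm rig}\times\cT$ and $\cM_\mu$. Let $\cD$ be the $(\varphi,\Gamma)$-module of the universal representation of $\Gal_L$ over $\cE_\mu$. We use the following properties.
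\begin{itemize}
\item[(B1)] The support of $\cM_\mu$ is $\cE_\mu$. For every coherent sheaf $F$ with finite support on the ambient space,
\[(\cM_\mu\otimes F)^\vee=\Hom_{R_\infty,M}\big(U_\mu(F)\otimes\delta_P,\,J_P(\Pi_\infty^{R_\infty-\an})\big).\]
This restates the construction in \cite[\S\S3.1, 3.3]{BD}, because the compact induction of a type for $\Omega$ pulls back to the universal unramified twist of $\pi_\beta\otimes\delta_P$.
\item[(B2)] The space $\cE_\mu$ is reduced, and $\cM_\mu$ is flat over $\cW$. Indeed, $\cM_\mu$ is locally finite projective over the product of $\cW$ with the polydisc of patching variables \cite[\S3.3]{BD}.
\item[(B3)] The points $z$ at which $\cD_z$ has type $(\bh^\mu,\kappa_z)$ contain a Zariski-open dense subset of $\cE_\mu$ \cite[Theorems 3.3.9 and 4.2.5]{BD}. Hence they accumulate at every point. Since the Sen polynomial is analytic, it also follows that $\cD_z$ has Sen weights $\bh^\mu$ whenever $\kappa_z=1$.
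\item[(B4)] At every point $z$, the module $\cD_z$ has a filtration by saturated submodules with $(\gr_j\cD_z)[1/t]\cong D_j(\kappa_{j,z})[1/t]$ for $1\leq j\leq k$ \cite[Corollary 4.2.6]{BD}.
\end{itemize}
In \cite{BD} the weight varies at all $p$-adic places, whereas here it varies at one place only. Their proofs are unaffected. The global inputs are the projectivity of the patched module and the description of its locally algebraic vectors at generic potentially crystalline points, and \cite{CEG} proves both for the present $\Pi_\infty$. The same one-place form of \cite{BD} underlies the statement of He's theorem \cite[\S4.1]{He}.

\subsection{The points above $y$}

\begin{pro}\label{nocomp}
Let $\mu$ be an $M$-dominant integral weight and $\kappa'\in\cT$. Put $U'=\pi_\beta\otimes W_\mu\otimes(\kappa'\circ\det_M)$. If there is a nonzero map $U'\otimes\delta_P\to J_P(V)$, then $U'\cong U$.
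\end{pro}
\begin{proof}
After multiplying the map by a suitable element of $R_\infty[1/p]$, we may assume that it lands in $J_P(V_1)$. Then $(y,\kappa')\in\cE_\mu$ by (B1).

By (D1) and assumption (a), the $\Fil_jD$ are the only saturated submodules of $D$. So (B4) gives $D_j[1/t]\cong D_j(\kappa'_j)[1/t]$. Therefore $D_j^\vee\otimes D_j(\kappa'_j)$ is de Rham, and so is its direct summand $\cR(\kappa'_j)$. Write $\kappa'_j=\omega'_jz^{b_j}$ with $\omega'_j$ smooth. Then $\br_j\otimes\omega'_j\cong\br_j$, and hence $\pi\otimes(\omega'_j\circ\det)\cong\pi$. Absorbing the $z^{b_j}$ into $\mu$, we may thus assume that $\kappa'=1$.

By (B3), $\bh^\mu$ is now a permutation of $\bh$ for each $\sigma$. By (B2), (B3) and Proposition \ref{CGS}(1), the sum of its first $ir$ entries is at least the sum of the $ir$ largest entries of $\bh$, for every $i$. So each block of $\bh^\mu$ has the same entries as the corresponding block of $\bh$. Both tuples decrease within blocks, so $\mu=\lambda$.
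\end{proof}

\begin{cor}\label{vanish}
\leavevmode
\begin{itemize}
\item[(1)] Let $Y$ be an admissible representation of finite length. If its constituents are constituents of $I$ other than $\St$, then $\Hom_G(Y,V)=0$.
\item[(2)] No extension of $v_i$ by $\St$ of the form $L(\lambda)\otimes\tau$, with $\tau$ smooth, embeds in $V$.
\end{itemize}
\end{cor}
\begin{proof}
(1) Suppose that a constituent $C$ of $I$ embeds in $V$. Write it as a quotient of $\cF^G_{\oP}(\oL(-\mu),\pi')$ as in Lemma \ref{constituents}. By (J3) and Proposition \ref{nocomp}, $\mu=\lambda$ and $\pi'\cong\pi_\beta$. So $C$ is a quotient of $I^\lalg$, that is, $C=\St$.

(2) Write $v_i=L(\lambda)\otimes v_i^\infty$, and let $\pi'\otimes\delta_P$ be an irreducible subrepresentation of the nonzero Jacquet module $(v_i^\infty)_N$. Then $\pi'$ is an unramified twist of $\pi_\beta$. By second adjointness $v_i^\infty$ is a quotient of $\Ind^\infty\pi'$, so $\pi'\not\cong\pi_\beta$. The constituents of $\tau_N$ are cuspidal, and there are no extensions between non-isomorphic irreducible cuspidal representations. So the constituent $\pi'\otimes\delta_P$ embeds in $\tau_N$. An embedding of $L(\lambda)\otimes\tau$ in $V$ would now contradict Proposition \ref{nocomp}, by (J1).
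\end{proof}

By hypothesis, $\cE_\lambda$ has a point above $y$. Proposition \ref{nocomp} and (B1) then show that $x=(y,1)$ lies in $\cE_\lambda$. Let
\[\Lambda\longrightarrow T\longrightarrow A\]
be the completed local rings of $\cW$ at $1$, of $\cT$ at $1$, and of $\cE_\lambda$ at $x$. Put $\theta_k=\kappa_k$, and let $\psi_{k,\sigma}$ be any extension of $\sigma\circ\log$ from $\cO_L^\times$ to $L^\times$. Formula \eqref{coord}, for $1\leq i\leq k$, defines coordinates in which
\[T=E[[u_j,w_{j,\sigma}]]_{1\leq j\leq k,\,\sigma},\qquad\Lambda=E[[w_{j,\sigma}]]_{1\leq j\leq k,\,\sigma}.\]
By Proposition \ref{CGS}(2), the following holds in $A$:
\begin{equation}\label{key}
u_j\in\fm_A\fm_\Lambda\qquad(1\leq j\leq k-1).
\end{equation}

Let $\widehat\cM$ be the completed stalk of $\cM_\lambda$ at $x$, and let
\[\sJ=\varinjlim_m\big(\widehat\cM/\fm_A^m\widehat\cM\big)^\vee\]
be its Matlis dual over $A$. The functor $\Hom_\Lambda(-,\sJ)$ is the Matlis dual of $-\otimes_\Lambda\widehat\cM$, which is exact by (B2). So $\sJ$ is an injective $\Lambda$-module. In particular, it is divisible.

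By (B1) and (J1), every $T$-linear map from a finite-dimensional $T$-module $F$ to $\sJ$ gives a $P$-map
\begin{equation}\label{taut}
C_c^\infty(N,U(F))\longrightarrow V,
\end{equation}
naturally in $F$. This construction identifies $\sJ[\fm_A]$ with $\Hom_P(C_c^\infty(N,U),V_1)$. This space is nonzero because $x\in\cE_\lambda$.

\subsection{An adjunction formula}

\begin{pro}\label{adj}
For every $T$-linear map $F\to\sJ$ with $F$ finite-dimensional, \eqref{taut} extends to a $G$-map $\Ind U(F)\to V$.
\end{pro}
\begin{proof}
Put $\cC=C_c^\infty(N,\pi_\beta)$ and $\Ver(F)=\mathrm U(\fg)\otimes_{\mathrm U(\fp)}(W_\lambda\otimes F)$. Let $\Pol(F)$ be the $(\fg,P)$-module of polynomial maps $N\to W_\lambda\otimes F$. The locally polynomial functions in $C_c^\an(N,U(F))$ form $\Pol(F)\otimes\cC$. The natural map in (J2) is
\[s_F\otimes\mathrm{id}:\Ver(F)\otimes\cC\longrightarrow\Pol(F)\otimes\cC,\]
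where $s_F$ is the $(\fg,P)$-map that sends $W_\lambda\otimes F$ identically onto the constant functions. Here $\fg$ acts on the first factors and $P$ acts diagonally. The module $\Ver(F)$ is an iterated extension of copies of the parabolic Verma module $\Ver(E)$, and $\Pol(F)$ is an iterated extension of copies of its dual. So both have finite length.

\emph{Step 1: the map \eqref{taut} is balanced.} The $(\fg,P)$-module $\ker s_F$ has a finite filtration with graded pieces $L(\mu)$, where each $\mu$ is $M$-dominant and integral. The generalized $\lambda$-weight space of $\Ver(F)$ lies in $W_\lambda\otimes F$, on which $s_F$ is injective. So $\mu\neq\lambda$ for all these pieces. Suppose that $\Ver(F)\otimes\cC\to V$ is nonzero on $(\ker s_F)\otimes\cC$. The first step of the filtration on which it is nonzero gives a nonzero $(\fg,P)$-map $L(\mu)\otimes\cC\to V$. Since $L(\mu)^\fn=W_\mu$ generates $L(\mu)$, this map is nonzero on $W_\mu\otimes\cC=C_c^\infty(N,\pi_\beta\otimes W_\mu)$. By (J1), this contradicts Proposition \ref{nocomp}.

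\emph{Step 2: the map $s_\sJ:\Ver(\sJ)\to\Pol(\sJ)$ is surjective.} Write
\[\Ver(F)=\mathrm U(\overline\fn)\otimes W_\lambda\otimes F,\qquad\Pol(F)=\mathrm{Sym}(\fn^\vee)\otimes W_\lambda\otimes F.\]
Grade the first factors by the characters of the centre of $M$. Corresponding graded pieces have the same finite dimension, and $s_F$ respects the gradings. The module $F$ enters the $\fg$-actions only through the derivative of $\kappa$, that is, through the operators $w_{j,\sigma}$. So in each degree $s_F$ is given by a square matrix with entries in $E[w_{j,\sigma}]$, and this matrix does not depend on $F$.

Specialize the $w_{j,\sigma}$ to elements of $E$ such that, for every $\sigma$, no two of the $\sigma$-weights of $\kappa_1,\dots,\kappa_k$ differ by an integer. The parabolic Verma module is then simple \cite[Theorem 9.12]{Hum}, so the nonzero map $s$ is injective. Hence each of our matrices has nonzero determinant in $\Lambda$. Multiplication by this determinant is surjective on the divisible module $\sJ$. By Cramer's rule, $s_\sJ$ is surjective in each degree.

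\emph{Step 3: conclusion.} We may replace $F$ by its image in $\sJ$. The $\fg$-module $\Pol(F)$ is finitely generated, and $\sJ$ is the union of its finite-dimensional $T$-submodules. By Step 2, one such submodule $F'\supset F$ satisfies $\Pol(F)\subset s_{F'}(\Ver(F'))$.

Let $H$ be the closed subrepresentation of $\Ind U(F')$ generated by $C_c^\infty(N,U(F'))$. By Step 1 and (J2), the map \eqref{taut} for $F'$ extends to $H$. As $H$ is $\fg$-stable, it contains $\Pol(F)\otimes\cC$. As it is closed, it contains $C_c^\an(N,U(F))$. The translates of the open cell cover the compact space $\oP\backslash G$, so the translates of $C_c^\an(N,U(F))$ span $\Ind U(F)$. Thus $H\supset\Ind U(F)$.
\end{proof}

\subsection{Proof of the main theorem}
Let $\jmath$ be the composite $C_c^\infty(N,U)\subset I^\lalg\to\St$. Its image generates $\St$, because $C_c^\infty(N,U)$ generates $I^\lalg$.

\begin{pro}\label{exist}
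Let $\phi\in\sJ[\fm_A]=\Hom_P(C_c^\infty(N,U),V_1)$, let $1\leq i\leq k-1$, and let $\psi\in\sL_i$. Then there is a $G$-map $\Phi:\tS_i(\psi)\to V_1$ with $\Phi\circ\jmath=\phi$.
\end{pro}
\begin{proof}
Write $\psi=\sum_\sigma a_\sigma\psi_{i,\sigma}$. Make $E[\epsilon]$ a $\Lambda$-algebra by $w_{i,\sigma}\mapsto a_\sigma\epsilon$ and $w_{j,\sigma}\mapsto0$ for $j\neq i$. Since $\sJ$ is injective, the map $\epsilon\mapsto\phi$ on $E\epsilon$ extends to a $\Lambda$-linear map $E[\epsilon]\to\sJ$. Let $\phi'$ be the image of $1$. Then $\fm_\Lambda\phi'\subset E\phi$, so \eqref{key} gives
\[u_j\phi'\in\fm_A\phi=0\qquad(1\leq j\leq k-1).\]

The remaining coordinate $u_k$ corresponds to twisting by unramified characters of $G$. We carry it along and remove it at the end. Choose $m\geq1$ with $u_k^m\phi'=0$, and put $S=E[u_k]/(u_k^m)$. Make $F=E[\epsilon]\otimes S$ a $T$-algebra by letting $u_1,\dots,u_{k-1}$ act as zero. Then
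\[(a+b\epsilon)\otimes s\longmapsto s(a\phi'+b\phi)\]
is a $T$-linear map $F\to\sJ$. Put $\xi=\exp(u_k\val):L^\times\to S^\times$. By \eqref{coord}, $\kappa_j=\theta_j\cdots\theta_k$ acts on $F$ by $(1+\epsilon\psi)\xi$ if $j\leq i$, and by $\xi$ if $j>i$. Therefore
\[\Ind U(F)=(\Ind U_\psi)\otimes S,\]
where $G$ acts on $S$ through $\xi\circ\det$.

Proposition \ref{adj} gives a map from this representation to $V$. Restrict it to $X_\psi\otimes S$. By \eqref{subquotient} and Corollary \ref{vanish}(1), the restriction kills $Y_\psi\otimes S$. We obtain a $G$-map
\[\Phi_S:\tS_i(\psi)\otimes S\longrightarrow V\]
that sends $\jmath(c)\otimes s$ to $(s\phi)(c)$, for $c\in C_c^\infty(N,U)$ and $s\in S$. As $u_k\phi=0$, the map $\Phi_S$ kills $\St\otimes u_kS$. By Corollary \ref{vanish}(1) it then kills $\tS_i(\psi)\otimes u_kS$. So it descends to a map $\Phi:\tS_i(\psi)\to V$ with $\Phi\circ\jmath=\phi$.

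Finally, let $a\in\fm_y$. Then $a\Phi$ kills the image of $\jmath$, and hence $\St$. By Corollary \ref{vanish}(1), $a\Phi=0$. So $\Phi$ takes values in $V_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{exist}, applied to any $\phi\neq0$, shows that $\Hom_G(\St,V_1)\neq0$. Each representation considered below contains $\St$ with multiplicity one. So by Corollary \ref{vanish}(1), a map from it to $V_1$ is determined by its restriction to $\St$.

(1) Let $f\in\Hom_G(\St,V_1)$. Proposition \ref{exist}, with $\phi=f\circ\jmath$, extends $f$ to each $\tS_i(\psi_{i,\sigma})$. By uniqueness, these extensions have the same restriction $f^\an$ to $\St^\an$. So they glue to a map on $\tS(\sL(\rho_L))$. Together with uniqueness, this shows that both restriction maps are bijective. If $f\neq0$, then its extension to $\Sigma(\sL(\rho_L))$ is injective by Lemma \ref{socle}.

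(2) Let $f\neq0$. If $\psi\in\sL_i$, then $f$ extends to $\Sigma_i(\psi)$ by Proposition \ref{exist}, and the extension is injective by Lemma \ref{socle}.

Conversely, suppose that $f$ extends to $\Sigma_i(\psi)$ with $\psi\notin\sL_i$. The extension agrees with $f^\an$ on $\Sigma_i$, so the two glue to a map on $\tS_i(\psi)$. The characters $\psi'$ such that $f^\an$ extends to $\tS_i(\psi')$ form the kernel of the linear map
\[\Hom(L^\times,E)\cong\Ext^1_G(v_i,\St^\an)\xrightarrow{\ f^\an\ }\Ext^1_G(v_i,V_1).\]
This kernel contains $\psi$ and the hyperplane $\sL_i$, so it contains $\val$. Thus $f$ extends to the nonsplit extension of $v_i$ by $\St$ given by Lemma \ref{smoothext}. That representation has socle $\St$, so it embeds in $V_1$. This contradicts Corollary \ref{vanish}(2).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGW} D. Barrera Salazar, A. Graham and C. Williams, \emph{The non-abelian Leopoldt conjecture and equalities of $\mathcal L$-invariants}, arXiv:2603.18961.
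\bibitem{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
\bibitem{BCh} J. Bergdall and P. Chojecki, \emph{An adjunction formula for the Emerton--Jacquet functor}, Israel J. Math. 223 (2018).
\bibitem{Ber} L. Berger, \emph{\'Equations diff\'erentielles $p$-adiques et $(\varphi,N)$-modules filtr\'es}, Ast\'erisque 319 (2008).
\bibitem{Br10} C. Breuil, \emph{S\'erie sp\'eciale $p$-adique et cohomologie \'etale compl\'et\'ee}, Ast\'erisque 331 (2010).
\bibitem{Br16} C. Breuil, \emph{Socle localement analytique I}, Ann. Inst. Fourier 66 (2016).
\bibitem{Br15} C. Breuil, \emph{Vers le socle localement analytique pour $\GL_n$ II}, Math. Ann. 361 (2015).
\bibitem{BD} C. Breuil and Y. Ding, \emph{Bernstein eigenvarieties}, Peking Math. J. 7 (2024); arXiv:2109.06696.
\bibitem{CEG} A. Caraiani, M. Emerton, T. Gee, D. Geraghty, V. Pa\v{s}k\=unas and S. W. Shin, \emph{Patching and the $p$-adic local Langlands correspondence}, Camb. J. Math. 4 (2016).
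\bibitem{Col} P. Colmez, \emph{Invariants $\mathcal L$ et d\'eriv\'ees de valeurs propres de Frobenius}, Ast\'erisque 331 (2010).
\bibitem{Ding} Y. Ding, \emph{Simple $\mathcal L$-invariants for $\GL_n$}, Trans. Amer. Math. Soc. 372 (2019).
\bibitem{EmInt} M. Emerton, \emph{On the interpolation of systems of eigenvalues attached to automorphic Hecke eigenforms}, Invent. Math. 164 (2006).
\bibitem{EmI} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups I}, Ann. Sci. \'Ec. Norm. Sup\'er. 39 (2006).
\bibitem{EmII} M. Emerton, \emph{Jacquet modules of locally analytic representations of $p$-adic reductive groups II. The relation to parabolic induction}, preprint.
\bibitem{EmSum} M. Emerton, \emph{Locally analytic representation theory of $p$-adic reductive groups: a summary of some recent developments}, in: $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. 320 (2007).
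\bibitem{GR} L. Gehrmann and G. Rosso, \emph{Big principal series, $p$-adic families and $\mathcal L$-invariants}, Compos. Math. 158 (2022).
\bibitem{GS} R. Greenberg and G. Stevens, \emph{$p$-adic $L$-functions and $p$-adic periods of modular forms}, Invent. Math. 111 (1993).
\bibitem{HeExt} Y. He, \emph{Extensions of locally analytic generalized Steinberg representations for $\GL_n$}, arXiv:2211.00476.
\bibitem{He} Y. He, \emph{Parabolic simple $\sL$-invariants}, arXiv preprint, November 2022.
\bibitem{HHS} E. Hellmann, V. Hernandez and B. Schraen, \emph{Patching and multiplicities of $p$-adic eigenforms}, Tunis. J. Math. 7 (2025).
\bibitem{Hum} J. E. Humphreys, \emph{Representations of semisimple Lie algebras in the BGG category $\mathcal O$}, Grad. Stud. Math. 94 (2008).
\bibitem{KPX} K. Kedlaya, J. Pottharst and L. Xiao, \emph{Cohomology of arithmetic families of $(\varphi,\Gamma)$-modules}, J. Amer. Math. Soc. 27 (2014).
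\bibitem{Kis} M. Kisin, \emph{Overconvergent modular forms and the Fontaine--Mazur conjecture}, Invent. Math. 153 (2003).
\bibitem{Liu} R. Liu, \emph{Cohomology and duality for $(\varphi,\Gamma)$-modules over the Robba ring}, Int. Math. Res. Not. (2008).
\bibitem{OS} S. Orlik and M. Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. Amer. Math. Soc. 28 (2015).
\bibitem{Zel} A. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups II}, Ann. Sci. \'Ec. Norm. Sup\'er. 13 (1980).
\end{thebibliography}

\end{document}
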